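\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsw}{\boldsymbol{w}}
\newcommand{\bsT}{\boldsymbol{T}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\frD}{\mathrm{4D}}
\newcommand{\rsum}{\mathop{{\sum}'}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Term-by-term proof of integrability\\
of melting crystal model and its 4D limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that the deformed partition function
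$Z_{\frD}(\bsT,s)$ of 4D $U(1)$ gauge theory is a tau function of the
1D Toda hierarchy and, for each $s$, of the KP hierarchy. Takasaki
derived this theorem from the melting crystal model by a 4D limit.
We show that the generating bilinear equation of the hierarchy holds
term by term. Each side is a sum of residues labelled by two Maya
diagrams and a site vacant in both, and residues with the same label
agree by Frobenius' dimension formula. No fermions, determinants or
limits are used. The same argument applies to the melting crystal model
itself. The quantum spectral curves of both models follow by
specializing the bilinear equation, and the 4D limit is an affine
change of the spectral variable.
\end{abstract}

\section{Introduction}

The instanton partition function of 4D $\mathcal{N}=2$ $U(1)$ gauge
theory is a sum of Plancherel weights over partitions. It has a
deformation $Z_{\frD}(\bsT,s)$ by coupling constants
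$\bsT=(T_1,T_2,\ldots)$ and an integer $s$ \cite{MN06}, which generates
the stationary Gromov--Witten invariants of $\CC\PP^1$ \cite{OP1}.
Its $q$-analogue $Z(\bst,s)$ is the deformed partition function of the
melting crystal model, or of 5D $U(1)$ gauge theory.

Takasaki \cite{T17} proved that $Z_{\frD}(\bsT,0)$ is a KP tau function
and, more strongly, that $Z_{\frD}(\bsT,s)$ is a 1D Toda tau function.
His starting point is the integrability of $Z(\bst,s)$, which he and
Nakatsu had obtained from free fermions and the shift symmetries of a
quantum torus algebra \cite{NT07}. He converts it to Fay-type
equations, carries them through a 4D limit, and applies a theorem that
characterizes tau functions by such equations. Along the way he finds
the quantum spectral curve of the melting crystal model and recovers
that of $\CC\PP^1$, due to Dunin-Barkowski et al.\ \cite{DBMNPS}.

Several other routes are known. The theorem is contained in the Toda
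conjecture for $\CC\PP^1$, proved in \cite{Getzler,DZ04,Milanov}. It
also follows from the fermionic dressing operators of Okounkov and
Pandharipande \cite{OP2}, whose non-equivariant form was worked out by
Alexandrov \cite{Alexandrov} and Takasaki \cite{T21}. Orlov
\cite{Orlov} identified sums of this type with infinite-soliton tau
functions. This covers the KP statement, though the lattice variable of
his solitons is not $s$. Closest to the present paper is the route
announced by Alexandrov, Mironov, Morozov and Natanzon \cite{AMMN}, who
restrict the sum to partitions with at most $N$ rows, shift the lattice
variable and let $N\to\infty$. The restricted sum is a discrete matrix
model by Frobenius' formula (see Eynard \cite{Eynard}), and matrix
models solve the semi-infinite Toda hierarchy by the theory of
orthogonal polynomials \cite{GMMMO,AvM95}.

We show that no auxiliary model is necessary. The sum over partitions
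can be substituted, as it stands, into the bilinear equation that
defines the hierarchy. The proof has two steps. Lemma
\ref{exchange-lemma} compares the effect of adding the same particle to
two Maya diagrams. Lemma \ref{residue-lemma} sums the residues of a
rational function with simple poles. The only external input is
Frobenius' formula for $\dim\lambda$, a form of the hook-length
formula. Matching residues by moving a particle is a familiar device in
the verification of soliton solutions and in Nekrasov's equations
\cite{Nekrasov,BGG}. Our contribution is the observation that this
device alone proves the whole hierarchy for all $s\in\ZZ$. The theorems
themselves are not new.

Section 2 defines the partition functions and proves the first lemma.
Section 3 proves the second, concludes the main theorem (Theorem
\ref{main-thm}), and then treats the 5D model. Sections 4 and 5 are not
needed for the main theorem. They recover the other results of
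\cite{T17}, namely the quantum spectral curves and the 4D limit.
Section 6 is a summary. Convergence for numerical values of the energy
scale is checked in the Appendix.

\section{Melting crystal model and its 4D counterpart}

\subsection{Deformed partition functions}

Let $\calP$ be the set of partitions, $\dim\lambda$ the number of
standard tableaux of shape $\lambda$, and $s_\lambda(q^{-\rho})$ the
value of the Schur function at $(q^{1/2},q^{3/2},\ldots)$, where
$0<|q|<1$. Put $\zeta=(\Lambda/\hbar)^2$. The partition functions of
\cite{T17} are
\begin{align}
  Z_{\frD}(\bsT,s)
  &= \sum_{\lambda\in\calP}\left(\frac{\dim\lambda}{|\lambda|!}\right)^2
     \zeta^{|\lambda|+s(s+1)/2}
     \exp\left(\sum_{k=1}^\infty T_k\phi^{\frD}_k(s,\lambda)\right),
  \label{Z4D}\\
  Z(\bst,s)
  &= \sum_{\lambda\in\calP}s_\lambda(q^{-\rho})^2Q^{|\lambda|+s(s+1)/2}
     \exp\left(\sum_{k=1}^\infty t_k\phi_k(s,\lambda)\right).
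  \label{Z5D}
\end{align}
The potentials $\phi^{\frD}_k(s,\lambda)$ and $\phi_k(s,\lambda)$ are
the values of
\begin{equation}
  \sum_{i=1}^\infty\bigl(f(\lambda_i-i+1+s)-f(-i+1+s)\bigr)
  +\sum_{n=1}^s f(n)
  \label{potential}
\end{equation}
for $f(n)=n^k$ and $f(n)=q^{kn}$, respectively. For $s<0$ the last sum
means $-\sum_{n=s+1}^0f(n)$. We regard (\ref{Z4D}) and (\ref{Z5D}) as
formal power series in the coupling constants and in $\zeta$ or $Q$.
We write
\[
  \xi(\bst,z)=\sum_{k=1}^\infty t_kz^k,\qquad
  [x]=(x,x^2/2,x^3/3,\ldots),
\]
so that $e^{-\xi([x],z)}=1-xz$.

\subsection{Sums over Maya diagrams}

A Maya diagram is a subset of $\ZZ$ that differs from $\ZZ_{\le0}$ in
finitely many elements. Each one is uniquely of the form
$S=\{\lambda_i-i+1+s\}_{i\ge1}$ with $\lambda\in\calP$ and $s\in\ZZ$.
In terms of $S$, the expression (\ref{potential}) equals
\[
  \rsum_{a\in S}f(a)
  :=\sum_{a\in S,\ a>0}f(a)-\sum_{a\notin S,\ a\le0}f(a).
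\]
Adding a vacant site $c$ to $S$ increases this sum by $f(c)$. The cases
$f(a)=1$ and $f(a)=a$ give the charge and the energy:
\[
  \ch S=s,\qquad E(S)=|\lambda|+s(s+1)/2.
\]

Consider distinct numbers $\nu_a$, $a\in\ZZ$, and weights $\omega(S)$
each of which is a number times $\zeta^{E(S)}$ (or $Q^{E(S)}$). Define
\begin{equation}
  \tau(\bst,s)=\sum_{\ch S=s}\omega(S)e^{\phi(\bst,S)},\qquad
  \phi(\bst,S)=\rsum_{a\in S}\xi(\bst,\nu_a).
  \label{tau}
\end{equation}
Only finitely many diagrams contribute to each power of $\zeta$. We
have $\tau(\bsT,s)=Z_{\frD}(\bsT,s)$ for the data
\begin{equation}
  \nu_a=a,\qquad
  \omega(S)=\left(\frac{\dim\lambda}{|\lambda|!}\right)^2\zeta^{E(S)}.
  \label{data4D}
\end{equation}

\subsection{Exchange relation}

To two Maya diagrams we attach the rational function
\[
  F_{A,B}(z)=\frac{\prod_{a\in A\setminus B}(z-\nu_a)}
                  {\prod_{b\in B\setminus A}(z-\nu_b)}
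            =\frac{1}{F_{B,A}(z)}.
\]
By the {\it exchange relation\/} we mean that
\begin{equation}
  \omega(A)\,\omega(B\cup\{c\})\,F_{A,B}(\nu_c)
  =\omega(B)\,\omega(A\cup\{c\})\,F_{B,A}(\nu_c)
  \label{exchange}
\end{equation}
for all Maya diagrams $A,B$ and all integers $c\notin A\cup B$.

Frobenius' formula \cite[I.7, Example 6]{Mac} states that, if $\lambda$
has at most $N$ nonzero parts, then
\begin{equation}
  \frac{\dim\lambda}{|\lambda|!}
  =\frac{\prod_{1\le i<j\le N}(l_i-l_j)}{\prod_{i=1}^N l_i!},\qquad
  l_i=\lambda_i+N-i.
  \label{Frobenius}
\end{equation}

\begin{lemma}\label{exchange-lemma}
The data (\ref{data4D}) satisfy the exchange relation.
\end{lemma}

\begin{proof}
Choose $m$ such that $A$ and $B$ contain all integers less than $m$.
Then $c\ge m$. Let $S$ be any diagram that contains these integers, and
let $a_1>\cdots>a_N$ be its remaining elements. Its partition has at
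most $N$ nonzero parts, its charge is $s=N+m-1$, and $l_i=a_i-m$. If
$c\notin S$, adding $c$ inserts $c-m$ into the list of $l_i$'s. Hence
(\ref{Frobenius}) gives
\begin{equation}
  \frac{\omega(S\cup\{c\})}{\omega(S)}
  =\frac{\zeta^c}{((c-m)!)^2}\prod_{a\in S,\ a\ge m}(c-a)^2.
  \label{add4D}
\end{equation}
The quotient of the values of (\ref{add4D}) at $S=A$ and $S=B$ is
$F_{A,B}(c)^2$. This is (\ref{exchange}).
\end{proof}

\section{Bilinear equations}

\subsection{Bilinear form of Toda and KP hierarchies}

Let $\Res$ denote the coefficient of $z^{-1}$. Tau functions of the 2D
Toda hierarchy are defined by the equation
\begin{multline*}
  \Res z^{s'-s}e^{\xi(\bst'-\bst,z)}
    \tau(s',\bst'-[z^{-1}],\bar{\bst}')\,
    \tau(s,\bst+[z^{-1}],\bar{\bst})\\
  =\Res z^{s'-s}e^{\xi(\bar{\bst}'-\bar{\bst},z^{-1})}
    \tau(s'+1,\bst',\bar{\bst}'-[z])\,
    \tau(s-1,\bst,\bar{\bst}+[z]),
\end{multline*}
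and $\tau(\bst,s)$ is a tau function of the 1D Toda hierarchy if
$\tau(s,\bst,\bar{\bst})=\tau(\bst-\bar{\bst},s)$ solves it. See
\cite{UT84}, or \cite[Sections 2.4 and 2.6]{T18} for these conventions.

For a function of this form, put $\bsu=\bst'-\bar{\bst}'$,
$\bsv=\bst-\bar{\bst}$, $\bsw=\bar{\bst}'-\bst$, rename $(s',s)$ as
$(r,s+1)$, and use $\Res g(z)=\Res z^{-2}g(z^{-1})$ on the right hand
side. The 1D Toda hierarchy then reads
\begin{equation}
  I(\bsu,r;\bsv,s)=I(\bsv,s;\bsu,r)
  \qquad\text{for all $r,s,\bsu,\bsv,\bsw$},
  \label{Toda}
\end{equation}
where
\begin{equation}
  I(\bsu,r;\bsv,s)=\Res z^{r-s-1}e^{\xi(\bsu+\bsw,z)}
    \tau(\bsu-[z^{-1}],r)\,\tau(\bsv+[z^{-1}],s+1).
  \label{I}
\end{equation}

If $s=r-1$ and $\bsw=-\bsv$, the right hand side of (\ref{Toda}) is the
residue of a series of order $z^{-2}$, and vanishes. Thus (\ref{Toda})
contains the defining equation of the KP hierarchy,
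\begin{equation}
  \Res e^{\xi(\bsu-\bsv,z)}
    \tau(\bsu-[z^{-1}],r)\,\tau(\bsv+[z^{-1}],r)=0.
  \label{KP}
\end{equation}

\subsection{Bilinear equation for 4D partition function}

\begin{lemma}\label{residue-lemma}
If the exchange relation holds, the sum (\ref{tau}) satisfies
(\ref{Toda}).
\end{lemma}

\begin{proof}
Expand the two tau functions in (\ref{I}) over diagrams $A$ and $C$ of
charges $r$ and $s+1$. Since $r-s-1=|A\setminus C|-|C\setminus A|$, we
have
\[
  z^{r-s-1}e^{-\phi([z^{-1}],A)+\phi([z^{-1}],C)}
  =z^{r-s-1}\frac{\prod_{a\in A\setminus C}(1-\nu_a/z)}
                 {\prod_{c\in C\setminus A}(1-\nu_c/z)}
  =F_{A,C}(z),
\]
expanded at $z=\infty$. Therefore
\[
  I(\bsu,r;\bsv,s)=\sum_{A,C}\omega(A)\omega(C)
    e^{\phi(\bsu,A)+\phi(\bsv,C)}
    \Res e^{\xi(\bsu+\bsw,z)}F_{A,C}(z).
\]
The coefficient of each monomial in $\bsu,\bsw$ of
$e^{\xi(\bsu+\bsw,z)}$ is a polynomial in $z$. So $\Res$ is the sum of
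the residues at the poles of $F_{A,C}$. These are the simple poles
$z=\nu_c$, $c\in C\setminus A$, where $F_{A,C}$ has residue
$F_{A,C\setminus\{c\}}(\nu_c)$. Writing $C=B\cup\{c\}$ with
$c\notin B$, we obtain
\begin{multline}
  I(\bsu,r;\bsv,s)
  =\sum_{\substack{\ch A=r\\ \ch B=s}}\ \sum_{c\notin A\cup B}
    \omega(A)\,\omega(B\cup\{c\})\,F_{A,B}(\nu_c)\\
    \times e^{\phi(\bsu,A)+\phi(\bsv,B)+\xi(\bsu+\bsv+\bsw,\nu_c)}.
  \label{I-sum}
\end{multline}
All these sums are finite in each order of $\zeta$. By
(\ref{exchange}), every term of (\ref{I-sum}) is invariant under
$(\bsu,r,A)\leftrightarrow(\bsv,s,B)$.
\end{proof}

Lemmas \ref{exchange-lemma} and \ref{residue-lemma} show that
$Z_{\frD}(\bsT,s)$ satisfies (\ref{Toda}), hence also (\ref{KP}). This
proves the main theorem.

\begin{theorem}\label{main-thm}
The 4D partition function $Z_{\frD}(\bsT,s)$, $s\in\ZZ$, is a 1D Toda
tau function. For every fixed $s$ it is a KP tau function of $\bsT$.
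\end{theorem}

\begin{remark}
The theorem holds for every numerical value $\zeta\neq0$ as well. Each
coefficient of (\ref{Toda}) is a relation among finitely many Taylor
coefficients in $\bsT$. These are entire in $\zeta$, because the
potentials grow polynomially in $|\lambda|$ and
$\sum_{|\lambda|=n}(\dim\lambda/n!)^2=1/n!$.
\end{remark}

\subsection{Bilinear equation for 5D partition function}

The sum (\ref{tau}) equals $q^{s(s+1)(2s+1)/6}Z(\bst,s)$ for the data
\begin{equation}
  \nu_a=q^a,\qquad
  \omega(S)=q^{s(s+1)(2s+1)/6}s_\lambda(q^{-\rho})^2Q^{E(S)}.
  \label{data5D}
\end{equation}
With $(q;q)_l=\prod_{j=1}^l(1-q^j)$, the $q$-analogue of
(\ref{Frobenius}) is \cite[I.1, Example 1 and I.3, Example 2]{Mac}
\begin{equation}
  s_\lambda(q^{-\rho})=q^{|\lambda|/2+\sum_j(j-1)\lambda_j}\,
  \frac{\prod_{i<j}(1-q^{l_i-l_j})}{\prod_i(q;q)_{l_i}}.
  \label{qFrobenius}
\end{equation}

\begin{lemma}
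The data (\ref{data5D}) satisfy the exchange relation.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{exchange-lemma}. Since
$\sum_{j=1}^N(j-1)(l_j-\lambda_j)=\binom N3$, (\ref{qFrobenius}) gives
\[
  \omega(S)=q^{(s^3-s)/3-2\binom N3}(qQ)^{E(S)}
  \frac{\prod_{i<j}(q^{l_i}-q^{l_j})^2}{\prod_i(q;q)_{l_i}^2}.
\]
Adding $c$ raises the first exponent by $s(s+1)-N(N-1)$ and multiplies
the numerator by $q^{-2mN}\prod_i(q^c-q^{a_i})^2$. As $s=N+m-1$, these
powers of $q$ combine to $q^{m(m-1)}$. Hence
\[
  \frac{\omega(S\cup\{c\})}{\omega(S)}
  =\frac{q^{m(m-1)}(qQ)^c}{(q;q)_{c-m}^2}
   \prod_{a\in S,\ a\ge m}(q^c-q^a)^2.
\]
The quotient of the values at $S=A$ and $S=B$ is $F_{A,B}(q^c)^2$.
\end{proof}

Lemma \ref{residue-lemma} now yields the theorem of Nakatsu and
Takasaki \cite{NT07} on which \cite{T17} is based.

\begin{theorem}
The function $q^{s(s+1)(2s+1)/6}Z(\bst,s)$ is a 1D Toda tau function.
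For every fixed $s$, $Z(\bst,s)$ is a KP tau function of $\bst$.
\end{theorem}

\subsection{Fay-type equations}

In \cite{T17} the 1D Toda hierarchy is expressed by two Fay-type
equations (cf.\ \cite{Teo}). They are special cases of (\ref{Toda}).

\begin{lemma}
A solution of (\ref{Toda}) satisfies
\begin{align}
  (y-x)\tau(\bst,s+1)\tau(\bst-[x]-[y],s)
  -y\,\tau(\bst-[x],s+1)\tau(\bst-[y],s)&\notag\\
  {}+x\,\tau(\bst-[y],s+1)\tau(\bst-[x],s)&=0,
  \label{Fay1}\\
  \tau(\bst-[x],s)\tau(\bst-[y],s)
  -\tau(\bst,s)\tau(\bst-[x]-[y],s)&\notag\\
  {}+xy\,\tau(\bst,s+1)\tau(\bst-[x]-[y],s-1)&=0.
  \label{Fay2}
\end{align}
\end{lemma}

\begin{proof}
For a power series $G$ we have
\[
  \Res\frac{z^{-j}G(z^{-1})}{1-xz}=
  \begin{cases}
    (G(x)-G(0))/x&\text{for $j=0$},\\
    x^{j-1}G(x)&\text{for $j\ge1$}.
  \end{cases}
\]
Put $\bsu=\bst-[y]$ and $\bsv=\bst-[x]$. For $\bsw=-\bsv$, the
exponential factors on the two sides of
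$I(\bsu,s;\bsv,s)=I(\bsv,s;\bsu,s)$ are $(1-yz)/(1-xz)$ and $1$. With
$G(p)=\tau(\bsu-[p],s)\tau(\bsv+[p],s+1)$ this equation becomes
\[
  G(x)-\frac yx\bigl(G(x)-G(0)\bigr)=\tau(\bsv,s)\tau(\bsu,s+1),
\]
which is (\ref{Fay1}). For $\bsw=[x]+[y]-\bst$, the exponential factors
in $I(\bsu,s;\bsv,s-1)=I(\bsv,s-1;\bsu,s)$ are $1/(1-xz)$ and
$1/(1-yz)$. This equation becomes
\[
  \frac{\tau(\bsu-[x],s)\tau(\bst,s)-\tau(\bsu,s)\tau(\bsv,s)}{x}
  =y\,\tau(\bsv-[y],s-1)\tau(\bst,s+1),
\]
which is (\ref{Fay2}).
\end{proof}

\section{Quantum spectral curves}

\subsection{Three-term recurrence}

The quantum spectral curves are difference equations for the
single-variate specializations
\begin{align*}
  Z_{\frD}(X)&=Z_{\frD}(-[\hbar/X],0)
  =\sum_{\lambda\in\calP}\left(\frac{\dim\lambda}{|\lambda|!}\right)^2
   \zeta^{|\lambda|}
   \prod_{i=1}^\infty\frac{X-(\lambda_i-i+1)\hbar}{X-(-i+1)\hbar},\\
  Z(x)&=Z(-[q^{-1/2}x],0)
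  =\sum_{\lambda\in\calP}s_\lambda(q^{-\rho})^2Q^{|\lambda|}
   \prod_{i=1}^\infty\frac{1-q^{\lambda_i-i+1/2}x}{1-q^{-i+1/2}x}.
\end{align*}
The coefficient of each power of $\zeta$ or $Q$ is a rational function.
We derive both equations from the eigenvalue equation of the Toda Lax
operator at the initial time. For the role of this operator in
Gromov--Witten theory of $\CC\PP^1$, see for instance \cite{DYZ}.

Write $\tau_s=\tau(\bszero,s)$ and $\sigma_s=\tau(-[y],s)$, and let a
prime denote the $t_1$-derivative at the same point.

\begin{lemma}
For the data (\ref{data4D}) and (\ref{data5D}),
\begin{equation}
  \frac{\tau_0}{\tau_1}\sigma_1+y^2\frac{\tau_1}{\tau_0}\sigma_{-1}
  =(1-by)\sigma_0,\qquad
  b=\frac{\tau_1'}{\tau_1}-\frac{\tau_0'}{\tau_0}.
  \label{recurrence}
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $x$ in (\ref{Fay1}) and (\ref{Fay2}) at $s=0$,
$\bst=\bszero$ are
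\[
  \tau_0\sigma_1-\tau_1\sigma_0+y(\tau_1'\sigma_0-\tau_1\sigma_0')=0,
  \qquad
  \tau_0\sigma_0'-\tau_0'\sigma_0+y\tau_1\sigma_{-1}=0.
\]
Eliminating $\sigma_0'$ gives (\ref{recurrence}).
\end{proof}

Changing $s$ translates the Maya diagram, and so shifts $X$ or rescales
$x$. In addition, the last sum of (\ref{potential}) contributes the
factor $1-y\nu_1$ to $\sigma_1$ and the factor $(1-y\nu_0)^{-1}$ to
$\sigma_{-1}$.

\subsection{4D and 5D curves}

For the 4D data and $y=\hbar/X$ we thus have
\[
  \sigma_0=Z_{\frD}(X),\quad
  \sigma_1=\zeta(1-y)Z_{\frD}(X-\hbar),\quad
  \sigma_{-1}=Z_{\frD}(X+\hbar).
\]
When $T_2=T_3=\cdots=0$, (\ref{Z4D}) shows that
$Z_{\frD}(\bsT,1)=\zeta e^{T_1}Z_{\frD}(\bsT,0)$. Hence
$\tau_1/\tau_0=\zeta$ and $b=1$.

For the 5D data and $y=q^{-1/2}x$ we have $\tau_1/\tau_0=qQ$ and
\[
  \sigma_0=Z(x),\quad \sigma_1=qQ(1-qy)Z(qx),\quad
  \sigma_{-1}=(1-y)^{-1}Z(q^{-1}x).
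\]
To find $b$, divide (\ref{recurrence}) by $y$ and let $y\to\infty$ in
each order of $Q$. The functions $Z(x)$ and $Z(q^{\pm1}x)$ have the
common nonzero limit
$\sum_\lambda s_\lambda(q^{-\rho})^2(qQ)^{|\lambda|}$, so $b=q(1+Q)$.

Substituting these values in (\ref{recurrence}), we arrive at the
equations of \cite{DBMNPS} and \cite{T17}.

\begin{theorem}
The single-variate specializations satisfy
\begin{gather*}
  (X-\hbar)\bigl(Z_{\frD}(X-\hbar)-Z_{\frD}(X)\bigr)
  +\frac{\Lambda^2}{X}Z_{\frD}(X+\hbar)=0,\\
  (1-q^{1/2}x)Z(qx)+q^{1/2}(1+Q)xZ(x)
  +\frac{Qx^2}{1-q^{-1/2}x}Z(q^{-1}x)=Z(x).
\end{gather*}
\end{theorem}

\section{4D limit}

Let $\hbar,R>0$, $q=e^{-R\hbar}$ and $Q=(R\Lambda)^2$. The affine map
$z\mapsto(1-z)/(R\hbar)$ sends $q^a$ to
\[
  \mu_a=\frac{1-q^a}{R\hbar},
\]
which tends to $a$ as $R\to0$. We therefore define $\bst=\bst(\bsT,R)$
by
\[
  \xi(\bst,z)=\xi\left(\bsT,\frac{1-z}{R\hbar}\right)
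             -\xi\left(\bsT,\frac{1}{R\hbar}\right),
  \quad\text{i.e.,}\quad
  t_j=\sum_{k=j}^\infty\binom kj\frac{(-1)^jT_k}{(R\hbar)^k}.
\]
This is the transformation of coupling constants found in \cite{T17}.
For a diagram $S$ of charge $s$, the 5D potential becomes
\[
  \phi(\bst,S)+s\,\xi\left(\bsT,\frac1{R\hbar}\right)
  =\rsum_{a\in S}\xi(\bsT,\mu_a)
  \ \longrightarrow\ \rsum_{a\in S}\xi(\bsT,a).
\]
By (\ref{Frobenius}) and (\ref{qFrobenius}),
$(R\hbar)^{|\lambda|}s_\lambda(q^{-\rho})\to\dim\lambda/|\lambda|!$.
Finally, for $x=e^{R(X-\hbar/2)}$ we have
$(1-q^{a-1/2}x)/R\to a\hbar-X$. Each term of the 5D sums therefore
tends to the corresponding 4D term.

\begin{theorem}\label{limit-thm}
Coefficientwise in $\bsT$ and $\Lambda$, and for $X\notin\hbar\ZZ$,
\begin{gather*}
  \lim_{R\to0}(R\hbar)^{-s(s+1)}e^{s\,\xi(\bsT,1/(R\hbar))}
    Z(\bst(\bsT,R),s)=Z_{\frD}(\bsT,s),\\
  \lim_{R\to0}Z(e^{R(X-\hbar/2)})=Z_{\frD}(X).
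\end{gather*}
\end{theorem}

The prefactor in the first line is $1$ for $s=0$. The Appendix shows
that both limits also hold for fixed $\Lambda\in\CC$.

\section{Conclusion}

The integrability of the melting crystal model and of its 4D limit
rests on one property of the weights, the exchange relation
(\ref{exchange}). We have drawn two consequences from it.

\begin{itemize}
\item[1.] {\it Bilinear equations\/}: The two sides of the Toda
bilinear equation are the same sum (\ref{I-sum}). The 4D and 5D
theorems are independent instances of this fact.
\item[2.] {\it Quantum curves\/}: At the initial time, a shift of $s$
amounts to a shift or rescaling of the spectral variable. The
three-term recurrence of the Toda lattice thereby becomes the quantum
spectral curve.
\end{itemize}

As in \cite{T17}, the flows treated here are those of the ordinary 1D
Toda hierarchy. The additional flows of the extended hierarchy, which
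govern the non-stationary invariants of $\CC\PP^1$, are not addressed.

\appendix
\section{4D limit for numerical $\Lambda$}

To extend Theorem \ref{limit-thm} to fixed $\Lambda$, it suffices to
bound the tails of the 5D sums uniformly for small $R$.

The absolute values of the sites at which $S$ differs from $\ZZ_{\le0}$
add up to $E(S)$. For $R\le1$ we have $|\mu_a|\le|a|e^{\hbar|a|}$.
Hence, for fixed $s$, the coefficient of a fixed monomial in $\bsT$ of
$\exp\bigl(\rsum_{a\in S}\xi(\bsT,\mu_a)\bigr)$ has absolute value at
most $K^{|\lambda|+1}$, with $K$ independent of $\lambda$ and $R$. The
product in $Z(e^{R(X-\hbar/2)})$ obeys a bound of the same form.
Indeed, it is a product of the factors
$\bigl((1-e^{R(X-a\hbar)})/R\bigr)^{\pm1}$ over the same sites $a$, and
for $X\notin\hbar\ZZ$ and small $R$ each factor is bounded by
$K_1^{|a|+1}$ for a constant $K_1$.

Choose $L>0$ with $L^2\ge2K|\Lambda|^2$. For $RL\le1$, the Cauchy
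identity and the inequality $q^{-k/2}-q^{k/2}\ge kR\hbar$ give
\[
  \sum_{\lambda\in\calP}s_\lambda(q^{-\rho})^2(RL)^{2|\lambda|}
  =\exp\left(\sum_{k=1}^\infty
     \frac{(RL)^{2k}}{k(q^{-k/2}-q^{k/2})^2}\right)
  \le e^{2L^2/\hbar^2}.
\]
The terms with $|\lambda|>n$ therefore contribute at most
$2^{-n}Ke^{2L^2/\hbar^2}$, independently of $R$.

\end{document}
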